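\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HR}{\mathscr{H}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\VC}{V_{\mathrm{C}}}
\newcommand{\VH}{V_{\mathrm{H}}}
\newcommand{\VE}{V_{\mathrm{E}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\SP}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\nq}[1]{\|#1\|_{\cQ}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
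\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the HVZ theorem\\ for no-pair Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the HVZ theorem of Matte and Stockmeyer for no-pair Hamiltonians whose Dirac sea is determined by a magnetic field, Coulomb-type singularities, and a non-local exchange potential. We also prove their two accompanying theorems, on exponential localization and on the existence of infinitely many eigenvalues. No hypothesis is strengthened, so all nuclear charges $Z\le137$ are covered. The starting point is that the form domain of the Dirac operator coincides locally with $H^{1/2}$. Once this is known, one elementary estimate on the spectral projection suffices.
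\end{abstract}

\section{Introduction}

A relativistic electron exposed to fixed nuclei and to a magnetic field $B=\curl A$ is described by the Dirac operator $D_A+\VC$, which is not bounded below. To obtain a semi-bounded model of $N$ electrons with repulsion $W\ge0$, one confines each of them to the range of an upper spectral projection, $\Lambda$, of a Dirac operator $D_A+V$ \cite{BrRa,Su}. The result is the no-pair Hamiltonian
\[
H_N=\Lambda^{\otimes N}\Big(\sum_{j=1}^N(D_A+\VC)^{(j)}+\sum_{i<j}W_{ij}\Big)\Lambda^{\otimes N}.
\]
The choices $V=0$ and $V=\VC$ are known as the free picture and the Furry picture. Adding mean-field and exchange terms to $\VC$ gives the intermediate pictures.

For the Furry and intermediate pictures, Matte and Stockmeyer \cite{MS} proved that the essential spectrum is a half-line starting at the ionization threshold, that spectral subspaces below this threshold are exponentially localized, and that atoms and positive ions have infinitely many bound states. The difficulty is that $\Lambda$ is non-local and not explicitly known. Their proof controls it by a series of commutator estimates, the hardest of which contain the singular factor $W^{1/2}$. We know of no other proof in this generality.

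Here all three theorems are derived from two facts about a single electron. The first is that the form domain $\cQ$ of $D_A+V$ agrees locally with $H^{1/2}$. For bounded $B$, this makes the unprojected $N$-particle energy, including $W$, a \emph{bounded} form on the $N$-particle analogue of $\cQ$. Hence every error that is small in the norm of $\cQ$ is harmless, and $W$ needs no commutator estimates. The second fact is that $e^F\Lambda e^{-F}-\Lambda$ is such an error when $\nabla F$ is small.

Two further observations shorten the many-particle part. We pass from an Agmon inequality to the localization of a whole spectral subspace by evaluating it where the weighted norm is maximal. This replaces the comparison operator, the almost analytic extensions, and the sectorial forms of \cite{MS}. We also obtain infinitely many eigenvalues from one trial state at a time, without cross terms and without comparing $\Lambda$ to the projection for $V=0$.

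Several ingredients come from earlier work. For the pure Coulomb potential and $A=0$, the lower bound on the modulus of the Dirac operator contained in Lemma~\ref{le-sob} was proved, with explicit constants, by Morozov and M\"uller \cite{MM} using partial waves. Our proof is a local version of the principle that one inclusion between the form domains implies the other \cite[Theorem~3.2]{GKMV}, combined with the absorption argument behind Nenciu's self-adjoint extension \cite{Ne1}. Lemma~\ref{le-weight} is a weak form of \cite[Proposition~3.6]{MS} (see also \cite{MS2}) and rests on the same Combes--Thomas conjugation \cite{CT}. Testing with $e^{2F}\Psi$ is Agmon's method \cite{Ag}, and the maximization step is familiar from Lyapunov equations. As in \cite{MS}, we use a weight in only one variable, an idea credited there to Morozov, and we deduce discreteness from localization following Griesemer \cite{Gr}. The trial states are those of \cite{MS,MoVu}, in the tradition of Zhislin \cite{Zh}. For the free picture we refer to \cite{MoVu,Mo1,Mo2,MS2}. No lemma or theorem of \cite{MS} is assumed below.

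\bigskip\noindent
\emph{Organization.} Section~\ref{sec-model} contains the model and the theorems, and Section~\ref{sec-dirac} the one-particle estimates. Exponential localization is proved in Section~\ref{sec-exp}, the two halves of the HVZ theorem in Sections~\ref{sec-lower} and~\ref{sec-weyl}, and the existence of eigenvalues in Section~\ref{sec-ev}.

\bigskip\noindent
\emph{Notation.} We write $\dom(S)$ for the domain and $E_I(S)$ for the spectral projections of a self-adjoint operator $S$. A superscript $(j)$ indicates action on the $j$th electron. For a form $s$ we put $s[\Psi]=s(\Psi,\Psi)$, and $s-\lambda$ means $s-\lambda\SP{\cdot}{\cdot}$. The open ball of radius $r$ about $y$ is $\cB_r(y)$, and $\one_R$ is the indicator function of $\cB_R(0)$. An \emph{$a$-weight} is a bounded function $F\in C^\infty(\RR^3,\RR)$ with $|\nabla F|\le a$. The positive constants $c$ and $C$ may change from line to line.

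\section{The model and main results}\label{sec-model}

Let $\HR=L^2(\RR^3,\CC^4)$ and $\sD=C_0^\infty(\RR^3,\CC^4)$. With the standard Dirac matrices and $A\in L^\infty_\loc(\RR^3,\RR^3)$, put
\[
D_A=\alpha\cdot(-i\nabla+A)+\beta .
\]
The following two hypotheses are in force throughout.

\begin{hypothesis}\label{hyp-V}
$V=\VC+\VH+\VE$. The potentials $\VC$ and $\VH$ are hermitian matrix-valued functions tending to zero at infinity, and $\VH$ is bounded. There are a finite set $\cY\subset\RR^3$ and $\gamma\in(0,1)$ such that $\VC$ is locally bounded outside $\cY$ and $\|\VC(x)\|\le\gamma/|x-y|$ near each $y\in\cY$. The operator $\VE$ is compact and self-adjoint, and there are $m,C>0$ such that
\begin{equation}\label{VE}
\|e^F\VE e^{-F}-\VE\|\le C\|\nabla F\|_\infty\quad\text{for all $m$-weights $F$.}
\end{equation}
\end{hypothesis}

\begin{hypothesis}\label{hyp-W}
$0\le W(x,y)=W(y,x)\le\tilde\gamma/|x-y|$ for some $\tilde\gamma>0$.
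\end{hypothesis}

The model is built on two classical facts. First, $D_A+V$ has a distinguished self-adjoint realization $D$, whose domain is contained in $H^{1/2}_\loc$ \cite{Ne1,Ne2,BdMP}; see \cite[Proposition~4.3]{RTdA}. Second, $\ess(D)\cap(-1,1)=\emptyset$; see \cite[\S\S4.3.4, 5.6]{Th}. In fact,
\begin{equation}\label{domain}
\dom(D)=\{u\in\HR\cap H^{1/2}_\loc:\ (D_A+V)u\in\HR\},
\end{equation}
because $D_A+V$ is symmetric on the right side, as one sees by inserting cut-off functions $\chi(\cdot/R)$ and letting $R\to\infty$. Fix $e_0\in(-1,1)\setminus\sigma(D)$ and set
\[
\Lambda=E_{[e_0,\infty)}(D),\qquad T=D-e_0,\qquad U=\VH+\VE .
\]
Then $T$ has a bounded inverse, $D-U$ acts as $D_A+\VC$, and
\begin{equation}\label{Usmall}
\|U(1-\one_R)\|\to0,\qquad R\to\infty .
\end{equation}

Let $\HR_N=\HR^{\otimes N}$ and $\Pi_N=\Lambda^{\otimes N}$, and let $\sD_N$ be the algebraic tensor power of $\sD$. We introduce the Hilbert space
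\[
\cQ_N=\bigcap_{j=1}^N\dom\big(|T^{(j)}|^{1/2}\big),\qquad
\nq{\Psi}^2=\sum_{j=1}^N\big\||T^{(j)}|^{1/2}\Psi\big\|^2,
\]
and write $\cQ=\cQ_1$. Note that $\|\Psi\|\le C\nq{\Psi}$. With $W_{ij}=W(x_i,x_j)$, the unprojected energy is
\[
q_N(\Phi,\Psi)=\sum_{j=1}^N\SP{\Phi}{(D-U)^{(j)}\Psi}
+\sum_{i<j}\SP{W_{ij}^{1/2}\Phi}{W_{ij}^{1/2}\Psi},
\]
where the first sum is understood as a bounded form on $\cQ_N$. Since $T\Lambda=|T|\Lambda$,
\begin{equation}\label{energy}
q_N[\Psi]=\nq{\Psi}^2+\sum_{i<j}\|W_{ij}^{1/2}\Psi\|^2+O(\|\Psi\|^2),
\qquad\Psi\in\Pi_N\cQ_N .
\end{equation}
We define $H_N$ as the self-adjoint operator in $\Pi_N\HR_N$ associated with the closure of $q_N$ on $\Pi_N\sD_N$. This is the Friedrichs extension considered in \cite{MS}. By \eqref{energy}, its form domain embeds continuously in $\cQ_N$.

The definition presupposes that $q_N$ is finite on $\Pi_N\sD_N$. Lemma~\ref{le-pot} shows that this holds if $A\in C^1$ and $B$ is polynomially bounded. That covers every statement below except the conditional assertion in Theorem~\ref{thm-hvz}(ii), whose premise already refers to $H_N$.

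Let $\cA_N$ be the antisymmetrization operator and $H_N^\cA$ the restriction of $H_N$ to $\cA_N\Pi_N\HR_N$. We write $X=(x_1,\dots,x_N)$ and
\[
\sE_N=\inf\sigma(H_N^\cA),\qquad\sE_0=0,\qquad\Sigma=\sE_{N-1}+1 .
\]

\begin{theorem}[Exponential localization]\label{thm-exp}
Let $A\in C^1$ and let $B$ be bounded. For every interval $I$ with $\sup I<\Sigma$ there is $b>0$ such that $e^{b|X|}E_I(H_N^\cA)$ is everywhere defined and bounded.
\end{theorem}

\begin{hypothesis}\label{hyp-weyl}
$A\in C^1$, and $B$ is polynomially bounded. For every $\lambda\ge1$ there are radii $R_n\to\infty$ and unit vectors $\psi_n\in\sD$, vanishing on $\cB_{R_n}(0)$, such that $(D_A-\lambda)\psi_n\to0$.
\end{hypothesis}

\begin{theorem}[HVZ]\label{thm-hvz}
{\rm(i)} Under Hypothesis~\ref{hyp-weyl}, $\ess(H_N^\cA)\supset[\Sigma,\infty)$.

\smallskip\noindent
{\rm(ii)} Suppose that for every interval $I$ with $\sup I<\Sigma$ there is $g\in C(\RR,(0,\infty))$, with $g(r)\to\infty$ as $r\to\infty$, such that $g(|X|)E_I(H_N^\cA)$ is everywhere defined and bounded. Then $\ess(H_N^\cA)\subset[\Sigma,\infty)$. This inclusion holds whenever $A\in C^1$ and $B$ is bounded.
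\end{theorem}

\begin{hypothesis}\label{hyp-ev}
$A\in C^1$, and $B$ is bounded. There are $\ve\in(0,1)$, radii $R_n\to\infty$, and unit vectors $\psi_n\in\sD$, vanishing on $\cB_{R_n}(0)$, such that
\begin{gather*}
\beta\psi_n=\psi_n,\qquad\|(D_A-1)\psi_n\|=O(1/R_n),\\
\limsup_{n\to\infty}R_n\big(v_n+(N-1)w_n\big)<0,
\end{gather*}
where
\[
v_n=\sup_{x\in\supp\psi_n}\max\sigma(\VC(x)),\qquad
w_n=\sup_{|x-y|\ge(1-\ve)R_n}W(x,y).
\]
\end{hypothesis}

\begin{theorem}[Existence of bound states]\label{thm-ev}
Under Hypothesis~\ref{hyp-ev}, $\inf\ess(H_N^\cA)=\Sigma$, and $H_N^\cA$ has infinitely many eigenvalues below $\Sigma$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.4, 2.7, and 2.9 of \cite{MS}. Condition \eqref{VE} is one of the three weighted conditions imposed there on $\VE$, and the other two are not needed. The assumption $|B(x)-B(y)|\le b_1e^{\tau|x-y|}$ made there, applied along unit steps, gives $|B(x)|\le C(1+|x|)$, so it is covered by Hypothesis~\ref{hyp-weyl}. Finally, \cite{MS} uses in place of $v_n$ the supremum over a shell containing $\supp\psi_n$, which is at least $v_n$.
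\end{remark}

\section{Spectral projections of the Dirac operator}\label{sec-dirac}

Besides the Hardy and diamagnetic inequalities we use three classical inequalities. The first two, due to Kato, concern free operators:
\begin{equation}\label{kato}
|x|^{-1}\le\tfrac\pi2\sqrt{-\Delta},\qquad
\big\||x|^{-1/2}(D_0-i)^{-1}|x|^{-1/2}\big\|\le1 .
\end{equation}
See \cite[\S V.5.4]{Ka} for the former and \cite{Ka83} for the latter, which has an elementary proof in \cite[Theorem~1.3]{ADV}. The third is the Heinz inequality \cite{Ka61}: if $S_1,S_2\ge0$ are self-adjoint, $Y$ is bounded, $Y\dom(S_1)\subset\dom(S_2)$, and $\|S_2Yu\|\le L\|S_1u\|$ on $\dom(S_1)$, then
\begin{equation}\label{heinz}
\|S_2^{1/2}Yu\|^2\le L\|Y\|\,\|S_1^{1/2}u\|^2,\qquad u\in\dom(S_1^{1/2}).
\end{equation}

\subsection{The form domain}

Let $f$ be smooth, with $f$ and $\nabla f$ bounded. By \eqref{domain}, $f$ preserves $\dom(T)$, and $[T,f]=-i\alpha\cdot\nabla f+[\VE,f]$. Hence \eqref{heinz} gives
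\begin{equation}\label{mult}
\nq{fu}\le C(\|f\|_\infty+\|\nabla f\|_\infty)\nq{u}.
\end{equation}
An operator that is bounded on both $\HR$ and $\cQ$ acts boundedly in each variable of $\cQ_N$, with norm at most the larger of its two norms. We use this without further mention.

\begin{lemma}\label{le-sob}
For every real $\chi\in C_0^\infty(\RR^3)$ there is $C$ such that
\begin{equation}\label{sob}
\nq{\chi u}\le C\|u\|_{H^{1/2}},\qquad
\|\chi u\|_{H^{1/2}}\le C\nq{u}.
\end{equation}
Moreover, $\sD$ is dense in $\cQ$.
\end{lemma}

\begin{proof}
Hardy's inequality gives $\|T\chi u\|\le C\|u\|_{H^1}$. The first bound follows from \eqref{heinz}.

For the second we may assume $u\in\dom(T)$. Every $y\in\RR^3$ is the centre of a ball on which $\|\VC\|\le\gamma\rho^2$, where $\rho(x)=|x-y|^{-1/2}$. By a partition of unity we may assume that $\chi$ is supported in such a ball. Then $v=\chi u$ lies in $H^{1/2}$, and
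\[
f:=(D_0-i+\VC)v=\chi Tu+r,\qquad\|r\|\le C\|u\| .
\]
By the first bound, for $\phi\in\sD$,
\[
|\SP{\phi}{\chi Tu}|\le\nq{\chi\phi}\nq{u}\le C\|\phi\|_{H^{1/2}}\nq{u}.
\]
Thus $\|f\|_{H^{-1/2}}\le C\nq{u}$. By \eqref{kato}, $\rho$ maps $H^{1/2}$ boundedly to $L^2$, and $L^2$ boundedly to $H^{-1/2}$. Now write
\[
v=(D_0-i)^{-1}f-(D_0-i)^{-1}\rho\,(\rho^{-1}\VC v),
\qquad\|\rho^{-1}\VC v\|\le\gamma\|\rho v\|<\infty .
\]
Multiplying by $\rho$ and using the second inequality in \eqref{kato}, we get
$\|\rho v\|\le C\nq{u}+\gamma\|\rho v\|$.
Since $\gamma<1$, it follows that $\|\rho v\|\le C\nq{u}$. The same identity then yields $\|v\|_{H^{1/2}}\le C\nq{u}$.

Finally, $\dom(T)$ is dense in $\cQ$. If $u\in\dom(T)$ and $\chi(0)=1$, then $\chi(\cdot/R)u\to u$ in the graph norm of $T$. Each $\chi(\cdot/R)u$ is the $H^{1/2}$-limit of its mollifications, and by the first bound these converge in $\cQ$.
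\end{proof}

Fix $\zeta\in C_0^\infty(\cB_1(0),[0,1])$ equal to $1$ on $\cB_{1/2}(0)$. Put $\zeta_y=\zeta(\cdot-y)$ and $B_*(y)=1+\sup_{\cB_1(y)}|B|$.

\begin{lemma}\label{le-coul}
Let $A\in C^1$. There is $C$ such that, for all $y\in\RR^3$ and $u\in\cQ$,
\[
\int\frac{|u(x)|^2}{|x-y|}\,dx\le CB_*(y)\nq{u}^2 .
\]
\end{lemma}

\begin{proof}
For $y$ in a bounded set this follows from \eqref{sob} and \eqref{kato}. For large $|y|$ it suffices to bound the integral with $u$ replaced by $v=\zeta_yu$. On $\cB_1(y)$ the potential $\VC$ is now bounded uniformly in $y$. So, if $u\in\dom(T)$, then $v\in H^1$ and $\|\alpha\cdot(-i\nabla+A)v\|\le C\|Tu\|$. The operators $(\alpha\cdot(-i\nabla+A))^2$ and $(-i\nabla+A)^2$ differ by a matrix of norm $|B|$. Hence the Hardy and diamagnetic inequalities give
\[
\tfrac14\big\||x-y|^{-1}v\big\|^2\le\|(-i\nabla+A)v\|^2\le CB_*(y)\|Tu\|^2 .
\]
Apply \eqref{heinz} with $S_1=|T|$, $S_2=|x-y|^{-1}$, and $Y=\zeta_y$.
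\end{proof}

\begin{corollary}\label{cor-form}
Let $A\in C^1$ and let $B$ be bounded. Then $W_{ij}^{1/2}:\cQ_N\to\HR_N$ is bounded, $q_N$ is a bounded form on $\cQ_N$, and the form domain of $H_N$ is $\Pi_N\cQ_N$. If $f=f(x_N)$ is smooth and real, with $f$ and $\nabla f$ bounded, then
\begin{equation}\label{leibniz}
q_N(f\Phi,\Psi)=q_N(\Phi,f\Psi)+\SP{\Phi}{i(\alpha\cdot\nabla f)^{(N)}\Psi},
\qquad\Phi,\Psi\in\cQ_N .
\end{equation}
\end{corollary}

\begin{proof}
The two boundedness statements follow from Lemma~\ref{le-coul} and Fubini's theorem. By \eqref{energy}, the form norm of $H_N$ is then equivalent to $\nq{\cdot}$. By Lemma~\ref{le-sob}, $\sD_N$ is dense in $\cQ_N$, so $\Pi_N\sD_N$ is dense in $\Pi_N\cQ_N$. On $\sD_N$, \eqref{leibniz} is the Leibniz rule for the differential operator $D_A+\VC$, and it extends by continuity.
\end{proof}

\subsection{Exponential weights}

If $S,S'\subset\RR^3$ have distance $d>0$, then for every $a>0$ there is an $a$-weight $F$ with
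\begin{equation}\label{sep}
F=0\ \text{ on }S,\qquad F=ad/2\ \text{ on }S' .
\end{equation}
Indeed, mollify the function $a\min\{d/2,(\dist(\cdot,S)-d/4)_+\}$. For any weight $F$ we write $\Lambda_F=e^F\Lambda e^{-F}$.

\begin{lemma}\label{le-weight}
There are $a_0,C>0$ such that, for all $a\le a_0$, all $a$-weights $F$, and all $u\in\HR$,
\begin{equation}\label{weight}
\nq{(\Lambda_F-\Lambda)u}\le Ca\|u\| .
\end{equation}
Moreover, if $f$ is smooth, $u\in\cQ$, and $d=\dist(\supp f,\supp u)>0$, then
\begin{equation}\label{offdiag}
\nq{f\Lambda u}\le C(\|f\|_\infty+\|\nabla f\|_\infty)\,e^{-a_0d/2}\nq{u}.
\end{equation}
\end{lemma}

\begin{proof}
We have $e^FTe^{-F}=T+K$ with $K=i\alpha\cdot\nabla F+e^F\VE e^{-F}-\VE$. By \eqref{VE}, $\|K\|\le Ca$, so $\|K\|\,\|T^{-1}\|\le1/2$ if $a_0$ is small. A Neumann series and the spectral theorem give, for $t\in\RR$,
\[
\|(T+K-it)^{-1}\|\le\frac{C}{1+|t|},\qquad
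\big\||T|^{1/2}(T-it)^{-1}\big\|\le\frac{C}{(1+|t|)^{1/2}} .
\]
The spectral theorem also gives $\Lambda=\frac12+\frac1{2\pi}\lim_{R\to\infty}\int_{-R}^R(T-it)^{-1}dt$ in the strong sense. Conjugating with $e^F$ and subtracting, we find
\[
\Lambda_F-\Lambda=-\frac1{2\pi}\int_\RR(T-it)^{-1}K(T+K-it)^{-1}\,dt .
\]
As an operator from $\HR$ to $\cQ$, the integrand has norm at most $Ca(1+|t|)^{-3/2}$. This proves \eqref{weight}.

For \eqref{offdiag}, take $F$ as in \eqref{sep} with $a=a_0$, $S=\supp u$, and $S'=\supp f$. Then $f\Lambda u=e^{-a_0d/2}f\Lambda_Fu$, and \eqref{mult} and \eqref{weight} apply.
\end{proof}

\section{Exponential localization}\label{sec-exp}

In this section $A\in C^1$ and $B$ is bounded. We fix $\lambda<\Sigma$ and put $p=q_N-\lambda$. All one-particle operators applied to $N$-particle vectors act on the last electron. We first show that the energy exceeds $\lambda$ when this electron is far away.

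\begin{lemma}\label{le-coerc}
There are $c,C,R>0$ such that
\[
p[\Xi]\ge c\nq{\Xi}^2-C\|\one_R\Xi\|^2
\]
for all $\Xi\in\Pi_N\cQ_N$ that are antisymmetric in the first $N-1$ electrons.
\end{lemma}

\begin{proof}
Let $M=U+(1-D)E_{[e_0,1)}(D)$, so that $D-U\ge1-M$ as forms on $\Lambda\cQ$. The second summand of $M$ is compact, because the spectrum of $D$ in $[e_0,1)$ is discrete and can accumulate only at $1$. Put $\kappa=\Sigma-\lambda$. By \eqref{Usmall} we can choose $R$ with $\|M(1-\one_R)\|\le\kappa/4$.

Drop the non-negative terms $W_{iN}$ and bound the energy of the first $N-1$ electrons from below by $\sE_{N-1}$. This gives
\[
p[\Xi]\ge\kappa\|\Xi\|^2-\SP{\Xi}{M\Xi}\ge\frac\kappa2\|\Xi\|^2-C\|\one_R\Xi\|^2 .
\]
Now add a small multiple of the inequality $p[\Xi]\ge\nq{\Xi}^2-C\|\Xi\|^2$, which follows from \eqref{energy}.
\end{proof}

\begin{proposition}\label{prop-agmon}
There are $a,c,C>0$ such that, for all $a$-weights $F$ with $F(0)=0$ and all $\Psi\in\dom(H_N^\cA)$,
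\begin{equation}\label{agmon}
\re\SP{e^{2F}\Psi}{(H_N-\lambda)\Psi}\ge c\nq{e^F\Psi}^2-C\|\Psi\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $a\le a_0$. The constants in this proof are independent of $a$ and $F$. Put $\Phi=e^F\Psi$, $\Xi=\Lambda\Phi$, and $\Phi'=\Lambda_{-F}\Phi$. Since $\Phi=\Lambda_F\Phi$, \eqref{weight} gives
\begin{equation}\label{close}
\nq{\Phi-\Xi}+\nq{\Phi'-\Xi}\le Ca\nq{\Phi}.
\end{equation}
The vector $\Lambda e^{2F}\Psi=e^F\Phi'$ lies in $\Pi_N\cQ_N$, the form domain of $H_N$. Hence, by \eqref{leibniz},
\[
\SP{e^{2F}\Psi}{(H_N-\lambda)\Psi}=p(e^F\Phi',\Psi)
=p(\Phi',\Phi)+\SP{\Phi'}{i\alpha\cdot\nabla F\,\Phi}.
\]
As $p$ is bounded on $\cQ_N$, \eqref{close} shows that the real part of this expression is at least $p[\Xi]-Ca\nq{\Phi}^2$. Apply Lemma~\ref{le-coerc} to $\Xi$, and use \eqref{close} again to return from $\Xi$ to $\Phi$. We obtain the lower bound
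\[
(c-Ca)\nq{\Phi}^2-C\|\one_R\Phi\|^2 .
\]
Finally, $\|\one_R\Phi\|\le e^{a_0R}\|\Psi\|$, and we fix $a$ so small that $Ca\le c/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exp}]
It suffices to treat $P=E_{(-\infty,\lambda]}(H_N^\cA)$, and we may assume $P\ne0$. On $\Ran P$, the operator $H_N-\lambda$ is bounded and non-positive. For $F$ as in Proposition~\ref{prop-agmon}, consider the bounded positive operator $G=Pe^{2F}P$ on $\Ran P$, and let $\mu=\|G\|$. For $\Psi\in\Ran P$, the left side of \eqref{agmon} equals $\re\SP{G\Psi}{(H_N-\lambda)\Psi}$.

Choose unit vectors $\Psi_k\in\Ran P$ with $(G-\mu)\Psi_k\to0$. Then $\|e^F\Psi_k\|^2\to\mu$, while
\[
\re\SP{G\Psi_k}{(H_N-\lambda)\Psi_k}=\mu\SP{\Psi_k}{(H_N-\lambda)\Psi_k}+o(1)\le o(1).
\]
So \eqref{agmon} yields $0\ge c\mu-C$. Thus $\|G\|$ is bounded uniformly in $F$. Inserting this back into \eqref{agmon}, we obtain
\begin{equation}\label{decay}
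\nq{e^F\Psi}\le C\|\Psi\|,\qquad\Psi\in\Ran P,
\end{equation}
for all $a$-weights $F$ with $F(0)=0$.

Apply this to $F_k=F_\infty/(1+F_\infty/k)$, where $F_\infty=a(\sqrt{1+|x|^2}-1)$. By monotone convergence, $\|e^{a|x_N|}\Psi\|\le C\|\Psi\|$. Since $\Psi$ is antisymmetric and $|X|\le\sqrt N\max_j|x_j|$, the theorem holds with $b=a/\sqrt N$.
\end{proof}

\section{The lower bound on the essential spectrum}\label{sec-lower}

\begin{proof}[Proof of Theorem~\ref{thm-hvz}(ii)]
Let $\lambda<\Sigma$ and $P=E_{(-\infty,\lambda]}(H_N^\cA)$. By \eqref{energy}, $P$ is bounded as a map into $\cQ_N$. Take $\chi\in C_0^\infty(\RR^3,[0,1])$ equal to $1$ on $\cB_R(0)$, and put $J(X)=\chi(x_1)\cdots\chi(x_N)$. By Lemma~\ref{le-sob}, applied in each variable, $JP$ is bounded as a map into $H^{1/2}(\RR^{3N})$. So $JP$ is compact by Rellich's theorem. Moreover,
\[
\|(1-J)P\|\le\|g(|X|)P\|\sup_{r\ge R}g(r)^{-1}\to0,\qquad R\to\infty .
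\]
Hence the projection $P$ is compact and has finite rank. This proves the inclusion. For $A\in C^1$ and bounded $B$, Theorem~\ref{thm-exp} provides $g(r)=e^{br}$.
\end{proof}

\section{Weyl sequences}\label{sec-weyl}

Here $B$ may be unbounded. The decay of $\Lambda\phi$ compensates for its growth.

\begin{lemma}\label{le-pot}
Let $A\in C^1$, let $B$ be polynomially bounded, and let $\phi\in\sD$. Then the function $y\mapsto\int|x-y|^{-1}|\Lambda\phi(x)|^2dx$ is bounded and tends to zero at infinity. In particular, $q_N$ is finite on $\Pi_N\sD_N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le-coul} the function is locally bounded and is at most
\[
CB_*(y)\nq{\zeta_y\Lambda\phi}^2+\int\min\{2,|x-y|^{-1}\}\,|\Lambda\phi(x)|^2\,dx .
\]
As $|y|\to\infty$, the first term tends to zero by \eqref{offdiag}, and the second by dominated convergence.
\end{proof}

Let $\tau$ be the operator that exchanges electrons $1$ and $N$. If $\Theta$ is antisymmetric in the first $N-1$ electrons and $s$ is a permutation invariant form, then
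\begin{equation}\label{exch}
N\,s[\cA_N\Theta]=s[\Theta]-(N-1)\,s(\tau\Theta,\Theta).
\end{equation}
For $N=1$, in this and the next section, one puts $\Phi=1$ and omits all terms involving $\tau$ or $W$.

\begin{proof}[Proof of Theorem~\ref{thm-hvz}(i)]
Fix $\lambda\ge1$ and put $\mu=\sE_{N-1}+\lambda$. A half-line has no isolated points, so it suffices to show that $\mu\in\sigma(H_N^\cA)$.

Take $\psi_n$ from Hypothesis~\ref{hyp-weyl} and put $u_n=\Lambda\psi_n$. Since $V\psi_n\to0$, we have $(D-\lambda)\psi_n\to0$. The spectral theorem gives
$\|\psi_n-u_n\|\le(1-e_0)^{-1}\|(D-\lambda)\psi_n\|\to0$.
Consequently,
\[
\|u_n\|\to1,\qquad u_n\rightharpoonup0,\qquad(D-U-\lambda)u_n\to0 .
\]
Given $\delta>0$, choose a unit vector $\Phi\in\cA_{N-1}\Pi_{N-1}\sD_{N-1}$ with $q_{N-1}[\Phi]\le\sE_{N-1}+\delta^2$, and put $\Theta_n=\Phi\otimes u_n$. The one-particle density matrix $\Gamma$ of $\Phi$ has finite rank, so $\SP{\tau\Theta_n}{\Theta_n}=\SP{u_n}{\Gamma u_n}\to0$. By \eqref{exch}, $\|\cA_N\Theta_n\|^2\to1/N$.

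The vector $\Phi$ is a finite sum of products of vectors $\Lambda\phi$ with $\phi\in\sD$. By Lemma~\ref{le-pot}, its Coulomb potential $\omega(y)=\||x_1-y|^{-1/2}\Phi\|^2$ is therefore bounded and vanishes at infinity. Since $u_n-\psi_n\to0$,
\[
\|W_{iN}^{1/2}\Theta_n\|^2\le\tilde\gamma\SP{u_n}{\omega u_n}\to0,\qquad i<N .
\]

Now decompose
\[
q_N-\mu=s+(D-U-\lambda)^{(N)}+\sum_{i<N}W_{iN},
\]
where $s$ is the form $q_{N-1}-\sE_{N-1}$ acting on the first $N-1$ electrons. It is non-negative on the vectors of $\Pi_N\sD_N$ that are antisymmetric in these electrons, and $s[\Theta_n]\le\delta^2$. The middle term is bounded below on $\Pi_N\sD_N$. Hence there is a constant $C_0$, independent of $\delta$ and $n$, such that
\[
\|\Xi\|^2+s[\Xi]+\sum_{i<N}\|W_{iN}^{1/2}\Xi\|^2\le(q_N+C_0)[\Xi],
\qquad\Xi\in\cA_N\Pi_N\sD_N .
\]
Applying the Cauchy--Schwarz inequality to each term of the decomposition gives, uniformly in these $\Xi$,
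\[
|(q_N-\mu)(\Xi,\cA_N\Theta_n)|=|(q_N-\mu)(\Xi,\Theta_n)|
\le(\delta+o(1))\,(q_N+C_0)[\Xi]^{1/2}.
\]
These $\Xi$ form a form core for $H_N^\cA$. So, with $f(t)=(t-\mu)(t+C_0)^{-1/2}$, we have $\|f(H_N^\cA)\cA_N\Theta_n\|\le\delta+o(1)$. If $\mu$ were not in the spectrum, then $|f|\ge\kappa$ on the spectrum for some $\kappa>0$. We would get $\kappa N^{-1/2}\le\delta$ for every $\delta>0$, which is impossible.
\end{proof}

\section{Existence of eigenvalues}\label{sec-ev}

We assume Hypothesis~\ref{hyp-ev} and abbreviate $R=R_n$, $\psi=\psi_n$, and $u=\Lambda\psi_n$. All asymptotic symbols refer to $n\to\infty$. Choose smooth functions $\chi,\eta:\RR^3\to[0,1]$, with gradients bounded uniformly in $n$, such that
\begin{align*}
\chi&=1\ \text{ for }|x|\le\ve R/4,&\chi&=0\ \text{ for }|x|\ge\ve R/2,\\
\eta&=1\ \text{ for }|x|\ge(1-\ve/4)R,&\eta&=0\ \text{ for }|x|\le(1-\ve/2)R .
\end{align*}
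Their supports have distance at least $(1-\ve)R$. Since $\|T\psi\|=O(1)$, we have $\nq{u}\le\nq{\psi}=O(1)$, and \eqref{offdiag} gives
\begin{equation}\label{tail}
\|\one_{R/2}u\|\le C\nq{(1-\eta)u}=O(e^{-cR}).
\end{equation}
Let $h=q_1-1$ be the form of $D-U-1$.

\begin{lemma}\label{le-one}
$h[u]\le(1-o(1))\,v_n+O(R^{-2})$.
\end{lemma}

\begin{proof}
Put $\psi_-=\psi-u$ and $r=(D_A-1)\psi+\VC\psi$. Then
\[
h[u]=\SP{\psi}{r}-2\re\SP{\psi_-}{r}+h[\psi_-].
\]
Since $\beta\psi=\psi$ and $\beta$ anticommutes with $\alpha$, we have $\SP{\psi}{(D_A-1)\psi}=0$. Thus $\SP{\psi}{r}=\SP{\psi}{\VC\psi}$. Next, $D\le e_0$ on the range of $1-\Lambda$, and $\one_{R/2}\psi_-=-\one_{R/2}u$. So \eqref{Usmall} and \eqref{tail} give
\[
h[\psi_-]\le-(1-e_0-o(1))\|\psi_-\|^2+O(e^{-cR}).
\]
Completing the square in $\|\psi_-\|$, we obtain
\[
h[u]\le\SP{\psi}{\VC\psi}+C\|r\|^2+O(e^{-cR})
\le\SP{\psi}{(\VC+C\VC^2)\psi}+O(R^{-2}).
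\]
For large $n$ we have $v_n<0$. On $\supp\psi$ the matrix $\VC$ is therefore negative, and its norm is $o(1)$. Hence $\VC+C\VC^2\le(1-o(1))\VC\le(1-o(1))v_n$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ev}]
We argue by induction on $N$. If $N\ge2$, then Hypothesis~\ref{hyp-ev} also holds for $N-1$, because $w_n\ge0$. So $H_{N-1}^\cA$ has a normalized ground state $\Phi$ with energy below $\sE_{N-2}+1$. Put $\Theta=\Phi\otimes u$ and $p=q_N-\Sigma$. By \eqref{exch},
\begin{equation}\label{trial}
N\,p[\cA_N\Theta]=h[u]+(N-1)\big(\|W_{1N}^{1/2}\Theta\|^2-p(\tau\Theta,\Theta)\big).
\end{equation}

To estimate the bracket, let $\Theta'=\chi(x_1)\eta(x_N)\Theta$. Take $F$ from \eqref{sep} with $S=\{0\}$ and $S'=\supp(1-\chi)$. Then \eqref{decay} for $N-1$ electrons, antisymmetry, and \eqref{mult} give $\nq{(1-\chi(x_1))\Phi}=O(e^{-cR})$. Together with \eqref{tail} this yields
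\[
\nq{\Theta-\Theta'}=O(e^{-cR}),\qquad\nq{\Theta}=O(1).
\]
By Corollary~\ref{cor-form}, we may therefore replace $\Theta$ by $\Theta'$ in the bracket at the cost of $O(e^{-cR})$. On the support of $\Theta'$ we have $|x_1-x_N|\ge(1-\ve)R$, so $\|W_{1N}^{1/2}\Theta'\|^2\le w_n$. Moreover, $\tau\Theta'$ contains the factor $\chi(x_N)$, while $\chi\eta=0$ and $\eta\nabla\chi=0$. So \eqref{leibniz} gives $p(\tau\Theta',\Theta')=0$.

Now \eqref{trial} and Lemma~\ref{le-one} show that, for large $n$,
\begin{equation}\label{neg}
N\,p[\cA_N\Theta]\le(1-o(1))\,v_n+(N-1)w_n+O(R^{-2})\le-c/R .
\end{equation}
The last step uses Hypothesis~\ref{hyp-ev} and $w_n=O(1/R)$.

Suppose that $P=E_{(-\infty,\Sigma)}(H_N^\cA)$, extended by zero to $\HR_N$, had finite rank. Then $P=E_{(-\infty,\lambda]}(H_N^\cA)$ for some $\lambda<\Sigma$, and $e^{b|x_N|}P$ is bounded for some $b>0$ by Theorem~\ref{thm-exp}. The spectral theorem and \eqref{tail} would give
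\[
-p[\cA_N\Theta]\le C\|P\Theta\|^2\le C\|e^{-b|x|}u\|^2=O(e^{-cR}),
\]
contradicting \eqref{neg}. So $P$ has infinite rank.

By Theorem~\ref{thm-hvz}(ii), the spectrum below $\Sigma$ is discrete. Since it is bounded below, it consists of infinitely many eigenvalues accumulating at $\Sigma$. In particular, $\inf\ess(H_N^\cA)=\Sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag}
S.~Agmon. \emph{Lectures on exponential decay of solutions of second-order elliptic equations.} Princeton University Press, 1982.

\bibitem{ADV}
N.~Arrizabalaga, J.~Duoandikoetxea, and L.~Vega. Self-adjoint extensions of Dirac operators with Coulomb type singularity. \emph{J. Math. Phys.}, \textbf{54}: 041504, 2013. arXiv:1211.5476.

\bibitem{BdMP}
A.~M.~Boutet de Monvel and R.~Purice. A distinguished self-adjoint extension for the Dirac operator with strong local singularities and arbitrary behaviour at infinity. \emph{Rep. Math. Phys.}, \textbf{34}: 351--360, 1994.

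\bibitem{BrRa}
G.~E.~Brown and D.~G.~Ravenhall. On the interaction of two electrons. \emph{Proc. Roy. Soc. London A}, \textbf{208}: 552--559, 1951.

\bibitem{CT}
J.~M.~Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.}, \textbf{34}: 251--270, 1973.

\bibitem{Gr}
M.~Griesemer. Exponential decay and ionization thresholds in non-relativistic quantum electrodynamics. \emph{J. Funct. Anal.}, \textbf{210}: 321--340, 2004.

\bibitem{GKMV}
L.~Grubi\v{s}i\'c, V.~Kostrykin, K.~A.~Makarov, and K.~Veseli\'c. Representation theorems for indefinite quadratic forms revisited. \emph{Mathematika}, \textbf{59}: 169--189, 2013. arXiv:1003.1908.

\bibitem{Ka61}
T.~Kato. A generalization of the Heinz inequality. \emph{Proc. Japan Acad.}, \textbf{37}: 305--308, 1961.

\bibitem{Ka83}
T.~Kato. Holomorphic families of Dirac operators. \emph{Math. Z.}, \textbf{183}: 399--406, 1983.

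\bibitem{Ka}
T.~Kato. \emph{Perturbation theory for linear operators.} Springer, 1995.

\bibitem{MS}
O.~Matte and E.~Stockmeyer. Spectral theory of no-pair Hamiltonians. \emph{Rev. Math. Phys.}, \textbf{22}: 1--53, 2010. Our comparisons and statement numbers refer to the March 2008 preprint, arXiv:0803.1652.

\bibitem{MS2}
O.~Matte and E.~Stockmeyer. On the eigenfunctions of no-pair operators in classical magnetic fields. arXiv:0810.4897, 2008.

\bibitem{Mo1}
S.~Morozov. Essential spectrum of multiparticle Brown--Ravenhall operators in external field. \emph{Doc. Math.}, \textbf{13}: 51--79, 2008.

\bibitem{Mo2}
S.~Morozov. Exponential decay of eigenfunctions of Brown--Ravenhall operators. arXiv:0903.5276, 2009.

\bibitem{MM}
S.~Morozov and D.~M\"uller. Lower bounds on the moduli of three-dimensional Coulomb-Dirac operators via fractional Laplacians with applications. arXiv:1612.06591, 2016.

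\bibitem{MoVu}
S.~Morozov and S.~Vugalter. Stability of atoms in the Brown--Ravenhall model. \emph{Ann. Henri Poincar\'e}, \textbf{7}: 661--687, 2006.

\bibitem{Ne1}
G.~Nenciu. Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms. \emph{Comm. Math. Phys.}, \textbf{48}: 235--247, 1976.

\bibitem{Ne2}
G.~Nenciu. Distinguished self-adjoint extension for Dirac operator with potential dominated by multicenter Coulomb potentials. \emph{Helv. Phys. Acta}, \textbf{50}: 1--3, 1977.

\bibitem{RTdA}
S.~Richard and R.~Tiedra de Aldecoa. On the spectrum of magnetic Dirac operators with Coulomb-type perturbations. arXiv:math-ph/0611072v1, 2006.

\bibitem{Su}
J.~Sucher. Foundations of the relativistic theory of many-electron atoms. \emph{Phys. Rev. A}, \textbf{22}: 348--362, 1980.

\bibitem{Th}
B.~Thaller. \emph{The Dirac equation.} Springer, 1992.

\bibitem{Zh}
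G.~M.~Zhislin. A study of the spectrum of the Schr\"odinger operator for a system of several particles (in Russian). \emph{Trudy Moskov. Mat. Obshch.}, \textbf{9}: 81--120, 1960.

\end{thebibliography}
\end{document}
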